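\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\hc}{h_{\rm crit}}
\newcommand{\Dc}{D_{\rm crit}}
\newcommand{\hm}{h_{\max}}
\newcommand{\rp}{\mathrm{Re}\,}

\begin{document}

\title{Ground State of the One Dimensional Resonant Bose Gas at Arbitrary Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bosons on a line that interact through a Feshbach resonance, at zero temperature and with no restriction on the density. The asymptotic Bethe Ansatz for this gas predicts a roton-like instability at a critical density, beyond which the ground state has remained unknown. We first find the ground state of the Bethe equations for all densities and couplings. The Yang-Yang equation has a solution if and only if the chemical potential does not exceed a finite value, at which the density diverges. At weak coupling we obtain the state past the instability explicitly; it has narrow satellite Fermi seas at the resonance. We then treat the atom-molecule Hamiltonian itself, which is not integrable. We prove two-sided bounds on its pressure which hold at every coupling and fix the equation of state at weak coupling, at strong coupling and at high density. We also prove the next term of the weak coupling expansion. The comparison shows that the weak coupling instability is an artifact: above the critical density the Bethe energy lies below the bottom of the true spectrum. Below the critical density the Bethe Ansatz gives only a quarter of the leading correction due to the energy dependence of the interaction.
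\end{abstract}

\maketitle

\section{Introduction}

Bosons on a line with a contact repulsion can be solved at any density \cite{LL,YY}. Much less is known when pairs of atoms can also convert into molecules through a Feshbach resonance. With $\hbar$ and the atomic mass set to one, such a gas is described by \cite{Timmermans}
\begin{equation}\label{H}
H=\int dx\Big[\frac12\partial a^\dagger\partial a+\frac14\partial b^\dagger\partial b+\epsilon_0b^\dagger b+\frac c2a^{\dagger2}a^2+\frac g{\sqrt2}\big(b^\dagger a^2+a^{\dagger2}b\big)\Big].
\end{equation}
We take $c>0$, $g\neq0$ and
\begin{equation}
\epsilon_1=\epsilon_0-g^2/c>0,
\end{equation}
so that two atoms have a resonance and no bound state. The conserved number is $N=N_a+2N_b$, and the density is $D=N/L$. We write $e(D)$ for the ground state energy per unit length and $p(h)=\sup_D[hD-e(D)]$ for the pressure at chemical potential $h$. Limits of small or large $c$ are always taken at fixed $\epsilon_0$ and $\epsilon_1$.

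Gurarie \cite{Gurarie} analyzed Eq.~(\ref{H}) by inserting its two-body phase shift into the Bethe equations. He found that at small or large $c$ the excitation spectrum acquires a minimum at the resonance, which reaches zero at a density $\Dc$. At that point a single Fermi sea ceases to be the ground state. He wrote down the Yang-Yang equation for higher densities, observed that its iteration diverges, and left its solution open. He also argued that three-body processes, which the method omits, are negligible near $\Dc$.

The same method was later applied to other resonant gases \cite{Imambekov,Qi}. On the other hand, the three-body problem shows that Eq.~(\ref{H}) is not integrable \cite{Yurovsky,Kristensen}, and an exact solution was found only for a chiral variant \cite{Chiral}. These works do not determine how large the error of the Bethe equations is at finite density. Mean field theory, Bogoliubov theory and bosonization have been applied to atom-molecule gases \cite{Timmermans,RPW,Romans,Lee,Petrov}, without error bounds. The rigorous low density theory of Ref.~\cite{ARS} concerns a single channel. To our knowledge, neither the Bethe equations above $\Dc$ nor the accuracy of their predictions has been settled. We address both questions.

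Our first result holds for all couplings. The Yang-Yang equation is solvable if and only if $h\le\hm$, where $0<\hm\le2\epsilon_0/3$. In this range it has a smallest solution, which is the limit of a monotone iteration. As $h$ increases from $0$ to $\hm$, the corresponding density runs continuously from zero to infinity. This solution gives the least Bethe energy $e_B(D)$ over all choices of quantum numbers. At small $c$ we show that $\hm$ is asymptotic to the critical chemical potential $\hc$, and that for fixed $x=D/\Dc$
\begin{equation}\label{eB}
\frac{e_B(x\Dc)}{\hc\Dc}\to\begin{cases}x^2/2,&x\le1,\\ x-1/2,&x\ge1.\end{cases}
\end{equation}
The distribution of the Bethe momenta for $x>1$ is given in Eq.~(\ref{profile}).

Our second result concerns the Hamiltonian. Let $p_{LL}(h;\gamma)$ be the pressure of the Lieb-Liniger gas with coupling $\gamma$, and define
\begin{equation}\label{cbar}
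\bar c=c-\frac{g^2}{\epsilon_0-2h}=c\,\frac{\epsilon_1-2h}{\epsilon_0-2h}.
\end{equation}
For all couplings and all $0<h<\epsilon_1/2$ we prove
\begin{equation}\label{sandwich}
\max\Big\{\frac{h^2}{2\bar c},\,p_{LL}(h;c)\Big\}\le p(h)\le p_{LL}(h;\bar c)\le\frac{h^2}{2\bar c}\Big(1+\frac{\bar c}{2\sqrt h}\Big)^4 .
\end{equation}
This range of $h$ covers every density. The bounds determine the equation of state at small $c$, at large $c$, and at large $D$ for any $c$. At weak coupling we also prove that the next term is the Bogoliubov zero-point energy, Eq.~(\ref{twoterm}).

The two results disagree. The true energy in Eq.~(\ref{eB}) would be $x^2/2$ for every $x$. Above $\Dc$ the Bethe energy is therefore lower than any energy that the gas can have.

Several of the tools are borrowed. Smallest supersolutions and their duality with linear programs are standard in the theory of obstacle problems. Turning points analogous to $\hm$ have been observed in the relativistic thermodynamic Bethe Ansatz \cite{Mussardo,Camilo}. The proof of Eq.~(\ref{twoterm}) uses the coherent state substitution of Ref.~\cite{LSY} and the localization in particle number of Refs.~\cite{LS,LNSS}.

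Section~\ref{sec:BE} introduces the Bethe equations and an inequality satisfied by all their solutions. Section~\ref{sec:GS} constructs their ground state, and Section~\ref{sec:small} makes it explicit at small $c$. Section~\ref{sec:H} treats the Hamiltonian, and Section~\ref{sec:comp} compares the two. Three longer estimates are placed in the appendices.

\section{Bethe Equations}\label{sec:BE}

The equations of Ref.~\cite{Gurarie} are
\begin{equation}\label{BE}
L\lambda_j+\sum_{k=1}^N\vartheta(\lambda_j-\lambda_k)=2\pi n_j,\qquad
\tan\frac{\vartheta(\lambda)}2=\frac{\lambda(\lambda^2-4\epsilon_0)}{c(\lambda^2-4\epsilon_1)},
\end{equation}
with energy $E=\frac12\sum_j\lambda_j^2$. The phase $\vartheta$ is continuous and odd. The $n_j$ are distinct, and are integers for odd $N$ and half-integers for even $N$.

Let $z_1,z_2,z_3$ be the roots of $\lambda(\lambda^2-4\epsilon_0)-ic(\lambda^2-4\epsilon_1)$. Setting $\lambda=iw$ turns this into $w^3-cw^2+4\epsilon_0w-4c\epsilon_1$. Since $\epsilon_0>\epsilon_1>0$, the Routh-Hurwitz criterion puts all the $z_s$ in the upper half plane. It follows that
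\begin{equation}\label{kernel}
\frac{\vartheta'(\lambda)}{2\pi}=\sum_{s=1}^3P_{\mathrm{Im}\,z_s}(\lambda-\rp z_s),\qquad P_\gamma(\lambda)=\frac1\pi\frac{\gamma}{\lambda^2+\gamma^2}.
\end{equation}
We write $\hat K$ for convolution with this function. Its kernel is even and is bounded above and below by positive multiples of $(1+\lambda^2)^{-1}$. Its total weight is three, whereas the Lieb-Liniger kernel $P_\gamma$ has weight one.

Because $\vartheta'>0$, the left side of Eq.~(\ref{BE}) is the gradient of a function whose Hessian is at least $L$. Every set of $n_j$ therefore has exactly one real solution \cite{YY}. We denote the least energy over all such sets by $E_B(N,L)$.

Put $w_h(\lambda)=h-\lambda^2/2$. We call a function $\phi\ge0$ with $\int\phi/(1+\lambda^2)<\infty$ a \emph{barrier at $h$} if everywhere
\begin{equation}\label{barrier}
s\equiv\phi-\hat K\phi-w_h\ge0 .
\end{equation}
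If a barrier is integrable and has finite total variation, then every solution of Eq.~(\ref{BE}) obeys
\begin{equation}\label{count}
hN-E\le\frac L{2\pi}\int\phi+\mathrm{Var}\,\phi .
\end{equation}
To prove this, consider the increasing function $X(\lambda)=[L\lambda+\sum_k\vartheta(\lambda-\lambda_k)]/2\pi$. The numbers $X(\lambda_j)=n_j$ are at least one apart. Comparing $\phi(\lambda_j)$ with the mean of $\phi$ over $n_j<X<n_j+1$ gives
\[
\sum_j\phi(\lambda_j)\le\int\phi\,dX+\mathrm{Var}\,\phi=\frac L{2\pi}\int\phi+\sum_j\hat K\phi(\lambda_j)+\mathrm{Var}\,\phi .
\]
Equation~(\ref{barrier}) now gives Eq.~(\ref{count}).

Our explicit barriers are built from the weak coupling solution of the Lieb-Liniger gas,
\begin{equation}
\phi^R(\lambda)=\frac{(R^2-\lambda^2)_+^{3/2}}{6\gamma},\qquad \frac1{2\pi}\int\phi^R=\frac{R^4}{32\gamma},
\end{equation}
where $t_+=\max(t,0)$. Appendix~\ref{appA} shows that
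\begin{align}
\phi^R-P_\gamma*\phi^R&\ge\frac{R^2-\gamma R}4-\frac{\lambda^2}2+\frac{|\lambda|}2\sqrt{(\lambda^2-R^2)_+}&&\text{for all }\lambda,\label{super}\\
\phi^R-P_\gamma*\phi^R&\le\frac{R^2}4+\frac{R^{3/2}\gamma^{1/2}}3-\frac{\lambda^2}2&&\text{for }|\lambda|\le R.\label{sub}
\end{align}
The proof of Eq.~(\ref{count}) applies equally to the Lieb-Liniger gas, all of whose eigenstates are Bethe states \cite{LL,Dorlas}. By Eq.~(\ref{super}), $\phi^R$ with $R=2\sqrt h+\gamma$ is a barrier for that gas. Hence
\begin{equation}\label{LLbound}
p_{LL}(h;\gamma)\le\frac{h^2}{2\gamma}\Big(1+\frac\gamma{2\sqrt h}\Big)^4 .
\end{equation}

\section{Ground State of the Bethe Equations at Arbitrary Density}\label{sec:GS}

\subsection{The Yang-Yang equation}

In terms of $\phi=(-\epsilon)_+$, where $\epsilon$ is the dressed energy, the zero temperature Yang-Yang equation reads
\begin{equation}\label{YY}
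\phi=(w_h+\hat K\phi)_+,\qquad \epsilon=-w_h-\hat K\phi .
\end{equation}
Every solution is a barrier. Let $\hm$ be the supremum of the $h$ at which a barrier exists.

For small $h>0$, the function equal to $2h$ on $|\lambda|\le2\sqrt h$ and to zero elsewhere is a barrier, because $\hat K\phi=O(h^{3/2})$. Thus $\hm>0$.

For an upper bound, let $\nu$ be the indicator function of $[-A,A]$ with $A>2\sqrt{\epsilon_0}$. On this interval $\hat K\nu\ge\vartheta(A)/2\pi>1$. So $\hat K\nu-\nu\ge\delta/(1+\lambda^2)$ everywhere, for some $\delta>0$. Integrating Eq.~(\ref{barrier}) against $\nu$ gives
\begin{equation}\label{apriori}
\delta\int\frac{\phi}{1+\lambda^2}\le2A\Big(\frac{A^2}6-h\Big).
\end{equation}
Letting $A$ decrease to $2\sqrt{\epsilon_0}$, we find $\hm\le2\epsilon_0/3$.

Now iterate
\begin{equation}
\phi^{(0)}=0,\qquad\phi^{(n+1)}=(w_h+\hat K\phi^{(n)})_+ .
\end{equation}
Since the kernel is positive, the sequence increases and stays below every barrier. For $h<\hm$ it therefore converges to a solution $\phi_h$, which is the smallest barrier and increases with $h$. By Eq.~(\ref{apriori}) and monotone convergence, the limit of $\phi_h$ as $h\to\hm$ is the smallest solution at $\hm$. For $h>\hm$ there is no solution, and the iteration must diverge.

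The kernel at $\lambda-\mu$ is at most $C(1+\lambda^2)/(1+\mu^2)$, so dominated convergence gives $\hat K\phi=o(\lambda^2)$. Every solution therefore has compact support. Its dressed energy is real analytic and tends to $+\infty$. Consequently the sea
\[
S_h=\{\lambda:\epsilon_h(\lambda)<0\}
\]
is a finite union of intervals, and $\phi_h$ has finite variation.

The pairs $(h,\phi)$ that satisfy Eq.~(\ref{barrier}) form a convex set. Hence $\phi_h$ is convex in $h$, and so is continuous in $h$. Since $\epsilon_h$ has finitely many zeros, the indicator function of $S_h$ depends continuously on $h$ in $L^1$.

\subsection{Density of states}

Let $\hat K_S$ be the restriction of $\hat K$ to a bounded set $S$. It is a compact symmetric operator with a positive kernel. Its norm $r(S)$ is therefore an eigenvalue with a positive normalized eigenfunction $f$. We claim that
\begin{equation}\label{radius}
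r(S_h)<1\quad\text{for }0<h<\hm,\qquad r(S_{\hm})=1 .
\end{equation}

For the first statement, take $h<h'\le\hm$ and $\psi=\phi_{h'}-\phi_h\ge0$. On $S_h$ we have $\psi\ge h'-h+\hat K_{S_h}\psi$. Integration against $f$ gives $r(S_h)<1$. By continuity, $r(S_{\hm})\le1$.

Suppose that $r(S_{\hm})<1$. Then also $r(S')<1$ for $S'=\{\epsilon_{\hm}\le\delta\}$ with small $\delta>0$. Let $v=(1-\hat K_{S'})^{-1}1$ on $S'$ and $v=0$ elsewhere. For $\phi=\phi_{\hm}+tv$ we have $\phi-\hat K\phi\ge w_{\hm}+t$ on $S'$. Outside $S'$ we have $\phi-\hat K\phi\ge w_{\hm}+\delta-Ct$. For small $t>0$ this is a barrier at $\hm+t$, which is impossible. This proves Eq.~(\ref{radius}).

For $0<h<\hm$ the Lieb-Liniger equation on $S_h$ thus has the positive solution
\begin{equation}
\rho_h=\frac1{2\pi}(1-\hat K_{S_h})^{-1}1 .
\end{equation}
We set $\rho_h=0$ outside $S_h$. The density $D(h)=\int\rho_h$ is continuous, and it vanishes as $h\to0$. It increases strictly, because $S_h$ does. It diverges as $h\to\hm$, since
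\[
2\pi D\ge\frac{(\int f)^2}{1-r},\qquad \int f\ge\frac1{\max f}\ge\frac rC .
\]
The last bound follows from $f=\hat K_Sf/r$ and the Schwarz inequality. Every density therefore occurs for exactly one $h<\hm$.

No other solution of Eq.~(\ref{YY}) has a positive density of states. Indeed, let $\phi'$ be a solution whose sea $S'$ carries $\rho'>0$ with $\rho'-\hat K_{S'}\rho'=1/2\pi$. Then $\psi=\phi'-\phi_h\ge0$ is supported in $S'$ and satisfies $\psi\le\hat K_{S'}\psi$. Integration against $\rho'$ gives $\int\psi\le0$, so $\phi'=\phi_h$.

\subsection{Energy}

Consider any distribution with $0\le\rho\le\rho_t\equiv1/2\pi+\hat K\rho$, and any integrable barrier at $h$. The symmetry of $\hat K$ gives
\begin{equation}\label{dual}
\int\rho\,s+\int\phi\,(\rho_t-\rho)=\frac1{2\pi}\int\phi-\int w_h\,\rho .
\end{equation}
Both terms on the left are nonnegative, and both vanish for the pair $\phi_h$, $\rho_h$. It follows that
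\begin{equation}\label{legendre}
e_B(D)\equiv\int\frac{\lambda^2}2\rho_{h(D)}=\max_{h\le\hm}\,[hD-p_B(h)],\qquad p_B(h)=\frac1{2\pi}\int\phi_h .
\end{equation}

This is the true minimum of the finite problem, in the sense that
\begin{equation}\label{finite}
E_B(N,L)=Le_B(D)+O(1)\qquad\text{for }N=DL+O(1).
\end{equation}
The lower bound is Eq.~(\ref{count}) with $\phi=\phi_{h(D)}$.

For the upper bound, let $\rho=\rho_{h(D)}$ and $X_0=L(\lambda+\vartheta*\rho)/2\pi$, so that $X_0'=L\rho$ on the sea. Choose as $n_j$ all the allowed numbers in $X_0(S_h)$, adding or removing $O(1)$ at the ends to make their number $N$. Put $\mu_j=X_0^{-1}(n_j)$. The sum over the $\mu_j$ of a function of bounded variation differs by $O(1)$ from its integral against $L\rho$. So the $\mu_j$ have energy $Le_B+O(1)$, and they satisfy each of Eqs.~(\ref{BE}) up to $O(1)$.

Since the Hessian is at least $L$, the exact solution lies within Euclidean distance $O(\sqrt N/L)$ of $(\mu_j)$. The vector $(\mu_j)$ has length $O(\sqrt N)$, so the two energies differ by $O(1)$. This proves Eq.~(\ref{finite}).

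\section{The Case of Small $c$}\label{sec:small}

At small $c$ the roots $z_s$ are $ic_1$ and $\pm\Lambda+ic_2$, where
\[
c_1=c\,\epsilon_1/\epsilon_0+O(c^3),\qquad c_1+2c_2=c,\qquad\Lambda=2\sqrt{\epsilon_0}+O(c^2).
\]
The critical values found in Ref.~\cite{Gurarie} are, to leading order,
\begin{equation}
R_0=(3c_1\Lambda^2)^{1/3},\qquad\hc=R_0^2/4,\qquad\Dc=\hc/c_1 ,
\end{equation}
where $R_0$ is the Fermi momentum. Thus $c$ is of order $R_0^3$. In this section $\phi^R$ is taken with $\gamma=c_1$, so that $\phi^R(0)=\frac12\Lambda^2(R/R_0)^3$. Constants may depend on $\epsilon_0$ and $\epsilon_1$.

\subsection{Bounds on the solution}

For a large constant $A$, the function $\phi^R$ is a barrier whenever
\begin{equation}\label{Rminus}
R\le R_-=R_0(1-AR_0),\qquad h=R^2/4-AR_0^4 .
\end{equation}
To see this, put $\Phi=P_{c_2}*\phi^R$. By Eq.~(\ref{super}),
\begin{equation}\label{slack}
s\ge AR_0^4-\frac{c_1R}4+\frac{|\lambda|}2\sqrt{(\lambda^2-R^2)_+}-\Phi(\lambda-\Lambda)-\Phi(\lambda+\Lambda).
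\end{equation}
We have $\Phi\le\phi^R(0)$ everywhere, and $\Phi(t)\le CR^4/t^2$ for $|t|\ge2R$. There are three regions.
\begin{itemize}
\item For $|\lambda|\le\Lambda/2$ all the negative terms are $O(R_0^4)$, and the first term dominates them.
\item Within $2R$ of $\pm\Lambda$ the square root term is at least $\Lambda^2/2-CR_0$, while $\Phi\le\frac12\Lambda^2(1-AR_0)$.
\item Elsewhere the square root term is bounded away from zero, while $\Phi=O(R_0^2)$.
\end{itemize}
So $s\ge0$ in all three.

There is also a lower bound,
\begin{equation}\label{lower}
\phi_h\ge\phi^R\qquad\text{if}\quad R^2/4+R^{3/2}c_1^{1/2}/3\le h\le\hm .
\end{equation}
Indeed, $\phi_h\ge w_h+P_{c_1}*\phi_h$. By Eq.~(\ref{sub}), the function $d=(\phi^R-\phi_h)_+$ then obeys $d\le P_{c_1}*d$ on $[-R,R]$. Integration over this interval forces $d=0$.

\subsection{Satellites and the maximal chemical potential}

Let $\hc/2\le h\le\hm$, and let $J$ be the part of $S_h$ within $R_0/4$ of $\Lambda$. We claim that its length satisfies
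\begin{equation}\label{width}
|J|\le Cc .
\end{equation}
By Eq.~(\ref{lower}) the sea contains $[-R_0/2,R_0/2]$. Take $f_0=v(\lambda/R_0)$, where $v\ge0$ is smooth, is supported in $[-\frac12,\frac12]$, and equals one on $[-\frac13,\frac13]$. Fourier transformation gives $\langle f_0,f_0-P_{c_1}*f_0\rangle\le Cc$. Moreover $\hat Kf_0\ge\frac12$ on $J$. Applying Eq.~(\ref{radius}) to $f_0+\frac121_J$, we obtain
\[
0\le Cc+\tfrac14|J|-\tfrac12|J| ,
\]
which is Eq.~(\ref{width}).

Now suppose that Eq.~(\ref{lower}) applied with $R=R_0(1+R_0)$. For $|t|\le R_0^2$ we would have
\[
P_{c_2}*\phi_h(t)\ge\phi^R(0)\big[1-O(t^2/R^2+c/R)\big]\ge\tfrac12\Lambda^2\big[1+3R_0-O(R_0^2)\big].
\]
This exceeds $(\Lambda+t)^2/2$, so $\epsilon_h(\Lambda+t)<0$ and $|J|\ge2R_0^2$. That contradicts Eq.~(\ref{width}). Together with Eq.~(\ref{Rminus}), this proves
\begin{equation}\label{hmax}
\hm=\hc\,[1+O(c^{1/3})].
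\end{equation}
The whole high density regime is compressed into this narrow window of $h$. This is consistent with the divergent iterations reported in Ref.~\cite{Gurarie}.

\subsection{Energy and distribution of momenta}

Equations~(\ref{Rminus}) and (\ref{lower}) give $p_B(y\hc)/\hc\Dc\to y^2/2$ for $0<y<1$. By Eqs.~(\ref{legendre}) and (\ref{hmax}), the ratio $e_B(x\Dc)/\hc\Dc$ tends to $\max_{0\le y\le1}(xy-y^2/2)$. This is Eq.~(\ref{eB}).

For fixed $x>1$, the distribution in the variable $\xi=\lambda/R_0$ converges weakly:
\begin{equation}\label{profile}
\frac{\rho\,d\lambda}{\Dc}\to\Big[\frac2\pi\sqrt{1-\xi^2}+\frac{x-1}\pi\,\mathrm{arccosh}\frac1{|\xi|}\Big]d\xi,\qquad|\xi|<1 .
\end{equation}
In addition there are satellites at $\pm\Lambda$, each with density
\begin{equation}\label{sat}
m=\frac{(x-1)R_0}8\,[1+o(1)]
\end{equation}
and total width $O(c)$. The proof is in Appendix~\ref{appB}. Thus the central sea stops widening at $\Dc$, and the added particles form a logarithmic peak inside it. The satellites hold a vanishing fraction of the particles, but their energy $m\Lambda^2$ is two thirds of the energy added beyond $\Dc$.

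\section{Ground State of the Hamiltonian}\label{sec:H}

We now set the Bethe equations aside. For an operator $X$ we write $|X|^2=X^\dagger X$ and $\rp X=(X+X^\dagger)/2$. Let $T_a$ and $T_b$ be the kinetic energies in Eq.~(\ref{H}). For $0\le h<\epsilon_1/2$, completing the square gives
\begin{equation}\label{square}
H-hN=\Big[T_a+\frac{\bar c}2\int|a^2|^2-hN_a\Big]+T_b+\Delta\int|b+\sigma a^2|^2,
\end{equation}
where $\Delta=\epsilon_0-2h$ and $\sigma=g/(\sqrt2\Delta)$. Note that $\Delta\sigma^2=(c-\bar c)/2$. In particular, $H\ge0$.

Contact interactions do not act across a hard wall. The usual subadditivity argument \cite{Ruelle} therefore shows that $e(D)$ exists and is convex, and that $-p(h)$ is the ground state energy of $H-hN$ per unit length. Periodic boundary conditions give the same limit. This is because multiplying both fields by a cutoff function confines a translation invariant state to a box at a cost $O(1)$. We use translation invariant trial states in this sense.

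\subsection{Bounds at arbitrary coupling}

The bracket in Eq.~(\ref{square}) is a Lieb-Liniger Hamiltonian, and the remaining terms are nonnegative. Hence $p\le p_{LL}(h;\bar c)$. States without molecules give $p\ge p_{LL}(h;c)$. The coherent state with $a^2=h/\bar c$ and $b=-\sigma a^2$ gives $p\ge h^2/2\bar c$. With Eq.~(\ref{LLbound}), this proves Eq.~(\ref{sandwich}). The pressure diverges as $h\to\epsilon_1/2$, so the chemical potential tends to $\epsilon_1/2$ at infinite density.

To pass to fixed density, define $h$ and $e_0$ through the Legendre transform of $h^2/2\bar c$,
\begin{equation}\label{param}
D=\frac h{\bar c}+\frac{g^2h^2}{c^2(\epsilon_1-2h)^2},\qquad e_0(D)=hD-\frac{h^2}{2\bar c}.
\end{equation}
Since $e_0\ge h^2/2\bar c$, Eq.~(\ref{sandwich}) implies
\begin{equation}\label{canon}
2-\Big(1+\frac{\bar c}{2\sqrt h}\Big)^4\le\frac{e(D)}{e_0(D)}\le1 .
\end{equation}
At small $c$, Eq.~(\ref{param}) is therefore the equation of state at all $D\gg c$, including densities at which almost all atoms are bound into molecules.

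At any fixed couplings, $p-h^2/2\bar c$ stays bounded as $h\to\epsilon_1/2$. Since
\[
\frac{h^2}{2\bar c}=\frac{h^2}{2c}+\frac{g^2h^2}{2c^2(\epsilon_1-2h)},
\]
the Legendre transform gives
\begin{equation}\label{high}
e(D)=\frac{\epsilon_1}2D-\frac{\epsilon_1|g|}{2c}\sqrt D+O(1),\qquad D\to\infty .
\end{equation}

At large $c$, both Lieb-Liniger pressures in Eq.~(\ref{sandwich}) decrease to the free fermion value $(2h)^{3/2}/3\pi$. Therefore
\begin{equation}\label{strong}
\lim_{c\to\infty}e(D)=\begin{cases}\pi^2D^3/6,&\pi D\le\sqrt{\epsilon_1},\\ \epsilon_1D/2-\epsilon_1^{3/2}/3\pi,&\pi D\ge\sqrt{\epsilon_1}.\end{cases}
\end{equation}

\subsection{The next order at weak coupling}

Define
\begin{equation}
A_q=\begin{pmatrix}q^2/2+h+u&\sqrt{u\Delta}\\ \sqrt{u\Delta}&q^2/4+\Delta\end{pmatrix},\qquad u=2h\,\frac{c-\bar c}{\bar c},\qquad \Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\end{equation}
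Let $\omega_\pm^2(q)$ be the eigenvalues of $(A_q-h\Pi)(A_q+h\Pi)$. The $\omega_\pm$ are the Bogoliubov frequencies of the atom-molecule condensate. Both matrix factors are positive and increase with $q^2$, so both frequencies increase with $|q|$ and have no roton minimum.

In Appendix~\ref{appC} we prove that, as $c/\sqrt h\to0$ with $c/\bar c$ bounded,
\begin{equation}\label{twoterm}
p(h)=\frac{h^2}{2\bar c}+\int_{-\infty}^\infty\frac{dq}{2\pi}\,\Omega(q)+o(h^{3/2}),\qquad\Omega=\frac{\mathrm{tr}A_q-\omega_+-\omega_-}2 .
\end{equation}
The thermodynamic limit is taken first, and no condensation is assumed. The integral equals $2h^{3/2}/3\pi$ when $g=0$, and it is asymptotic to this value when $h/\Delta\to0$.

\section{Comparison with the Bethe Ansatz}\label{sec:comp}

Take $c\to0$ with $D=x\Dc$. In Eq.~(\ref{param}) we then have $h/\hc\to x$, $\bar c/c_1\to1$ and $\bar c/\sqrt h\to0$. Equations~(\ref{canon}) and (\ref{eB}) give
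\begin{equation}\label{gap}
\frac{e(x\Dc)}{\hc\Dc}\to\frac{x^2}2,\qquad\frac{e(x\Dc)-e_B(x\Dc)}{\hc\Dc}\to\frac{(x-1)_+^2}2 .
\end{equation}
For $x>1$ the Bethe ground state lies below the spectrum of $H$ by an extensive amount. It cannot describe any state of the gas.

The satellites are also absent from the true momentum distribution. Keep half of $T_a$ aside in Eq.~(\ref{square}), and apply Eq.~(\ref{LLbound}) to the rest of the bracket. Using $e\le e_0$, we find in the ground state
\[
\frac{\langle T_a\rangle}L\le\frac{h^2}{\bar c}\Big[\Big(1+\frac{\bar c}{\sqrt{2h}}\Big)^4-1\Big]=O(c).
\]
The density of atoms with momenta of order $\Lambda$ is thus $O(c)$, whereas Eq.~(\ref{sat}) is of order $c^{1/3}$.

The two descriptions already differ below the critical point. Let $h=y\hc$ with fixed $0<y<1$. By Eq.~(\ref{Rminus}), $\phi_h$ is supported in $I=[-R,R]$, where $R=\sqrt{y'}R_0$ and $y<y'<1$. On $I$,
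\[
\hat K\phi_h=P_{c_1}*\phi_h+\kappa\,[1+o(1)],\qquad\kappa=\frac{4c_2}{\Lambda^2}\,p_B=\frac{(\epsilon_0-\epsilon_1)h^2}{4\epsilon_0\epsilon_1}[1+o(1)].
\]
By Eq.~(\ref{super}), the Lieb-Liniger solutions at chemical potentials $h+O(\kappa)$ are also supported in $I$. On $I$ the iteration with $P_{c_1}$ is a contraction and is monotone in its source. Hence $p_B(h)=p_{LL}(h+\kappa[1+o(1)];c_1)$.

We expand this using the case $g=0$ of Eq.~(\ref{twoterm}), and expand $p$ using Eq.~(\ref{twoterm}) itself:
\begin{align}
p_B(h)&=\frac{h^2}{2c_1}+\frac{2h^{3/2}}{3\pi}+\frac14\,\frac{(\epsilon_0-\epsilon_1)h^3}{\epsilon_0\epsilon_1c_1}+o(c),\\
p(h)&=\frac{h^2}{2c_1}+\frac{2h^{3/2}}{3\pi}+\frac{(\epsilon_0-\epsilon_1)h^3}{\epsilon_0\epsilon_1c_1}+o(c).
\end{align}
The second and third terms are both of order $c$. The third is the first that distinguishes the gas from a Lieb-Liniger gas, and the Bethe Ansatz gives a quarter of it. The difference is proportional to $D^3$, as one would expect of omitted three-body processes.

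Finally, there is no choice of couplings for which the Bethe energy is right at all densities. Equation~(\ref{legendre}) gives $e_B=\hm D+O(1)$, which is incompatible with the $\sqrt D$ term in Eq.~(\ref{high}).

\section{Conclusions and Outlook}

We have constructed the ground state of the resonant Bethe equations at every density and coupling, and have found it explicitly beyond the instability at small $c$. We have also obtained the equation of state of the Hamiltonian (\ref{H}), with controlled errors, in Eqs.~(\ref{canon})--(\ref{strong}) and (\ref{twoterm}). At weak coupling the true gas follows the mean field law straight through $\Dc$, and its chemical potential saturates at $\epsilon_1/2$ and not near $\hc$.

Several questions remain. We have located the Bethe seas that carry the weight, but have not counted their intervals. For the Hamiltonian at intermediate coupling and density we have only the bounds (\ref{sandwich}). Our estimates do not exclude transitions too weak to affect the terms we computed. The frequencies $\omega_\pm$ have been justified only through their zero-point energy, and proving that they govern the response of the infinite gas is the natural next step.

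\appendix

\section{Estimates for $\phi^R$}\label{appA}

For $z=\lambda+iy$ with $y>0$, let $\zeta=\zeta_1+i\zeta_2=\sqrt{z^2-R^2}$, with $\zeta\sim z$ at infinity. The function
\[
F(z)=\frac i{6\gamma}\Big(\zeta^3-z^3+\frac32R^2z\Big)
\]
is analytic and decays as $1/z$. Its real part on the real axis is $\phi^R$. Hence $P_y*\phi^R=\rp F$. Integrating $-\partial_y\rp F$ from $0$ to $\gamma$ gives
\[
\phi^R-P_\gamma*\phi^R=\frac{R^2}4-\frac{\lambda^2}2+\frac1{2\gamma}\int_0^\gamma dy\,\big[\lambda\zeta_1-y(\zeta_2-y)\big].
\]

Write $z=R\cosh(\xi+i\eta)$ with $\xi>0$ and $0<\eta<\pi$, so that $\zeta=R\sinh(\xi+i\eta)$. Then $\zeta_2-y=Re^{-\xi}\sin\eta$ lies between $0$ and $R$. Also $\zeta_1$ has the sign of $\lambda$, and $\zeta_1^2=\lambda^2-R^2\cos^2\eta\ge\lambda^2-R^2$. This proves Eq.~(\ref{super}).

For $|\lambda|\le R$ we have $\rp\zeta^2\le0$, so $\zeta_1^2\le|\zeta_1|\zeta_2=|\lambda|y\le Ry$. This proves Eq.~(\ref{sub}).

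\section{Distribution of Momenta above the Critical Density}\label{appB}

Fix $x>1$ and let $\rho$ be the Bethe ground state at $D=x\Dc$. It is even in $\lambda$. Its chemical potential is a slope of the convex function $e_B$, so Eq.~(\ref{eB}) gives $h/\hc\to1$. By Eq.~(\ref{lower}), the sea contains $(1-\delta)[-R_0,R_0]$ for any fixed $\delta>0$ and small $c$. Since $e_B=O(R_0)$, the density $m$ carried by $\lambda>\Lambda/2$ is $O(R_0)$.

Apply Eq.~(\ref{dual}) with the barrier (\ref{Rminus}) at $R=R_-$. By Eq.~(\ref{eB}) its right side is $o(R_0)$, so $\int\rho s=o(R_0)$. Equation~(\ref{slack}) gives two lower bounds on $s$.
\begin{itemize}
\item For $(1+\delta)R_0\le|\lambda|\le\Lambda/2$ we have $s\ge C_\delta R_0^2$. This region therefore carries a density $o(\Dc)$.
\item For $|\lambda|\ge\Lambda/2$, at a distance greater than $\delta R_0$ from $\pm\Lambda$, we have $s\ge C_\delta$. Here we used $\Phi(t)=\frac12\Lambda^2(1-t^2/R_0^2)_+^{3/2}+o(1)$. This region carries a density $o(R_0)$.
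\end{itemize}
Along a subsequence, then, $\rho\,d\lambda/\Dc$ tends to a measure $\nu(d\xi)$ of mass $x$ on $[-1,1]$, and $m/R_0\to\bar m$. The satellites concentrate within $o(R_0)$ of $\pm\Lambda$.

Let $U=v(\lambda/R_0)$, where $v\ge0$ is smooth and compactly supported. Since $\rho\le\rho_t$,
\[
\int\rho\,(U-\hat KU)\le\frac1{2\pi}\int U ,
\]
with equality if $v$ is supported in $(-1,1)$. Let $|\partial|$ denote multiplication by $|q|$ in Fourier space. Uniformly in $\lambda$,
\[
U-P_{c_1}*U=\frac{c_1}{R_0}\,(|\partial|v)(\lambda/R_0)+O(c^2/R_0^2).
\]
The two shifted Lorentzians in $\hat K$ contribute $2mv(0)+o(R_0)$ to $\int\rho\,\hat KU$. Dividing by $R_0$ and using $c_1\Dc=R_0^2/4$, we obtain in the limit
\[
|\partial|\nu\le F\equiv\frac2\pi+8\bar m\,\delta(\xi)\quad\text{on the line, with equality on }(-1,1).
\]

Let $G_l$ be the Dirichlet Green operator of $|\partial|$ on $(-l,l)$. Smooth $\nu$ and $F$ over a distance $\eta$. The smoothed $\nu_\eta$ is nonnegative and vanishes outside $(-1-\eta,1+\eta)$. The maximum principle for $|\partial|$ gives
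\[
G_{1-\eta}F_\eta\le\nu_\eta\le G_{1+\eta}F_\eta ,
\]
and so $\nu=G_1F$. It is classical \cite{BGR} that $G_11=\sqrt{1-\xi^2}$ and $G_1\delta=\pi^{-1}\mathrm{arccosh}(1/|\xi|)$. The latter has integral one, so $x=1+8\bar m$. The limit is independent of the subsequence, and Eqs.~(\ref{profile}) and (\ref{sat}) follow.

\section{Proof of the Two-Term Expansion}\label{appC}

We rescale lengths so that $h=1$. Then $c\to0$, with $c/\bar c$ and $u$ bounded. All constants below are independent of $\Delta$. A constant $C_\ell$ may depend on the box length $\ell\ge1$.

\subsection{The quadratic Hamiltonian}

With $\tau=2\sigma/\sqrt{\bar c}$, so that $\Delta\tau^2=u$, consider
\begin{equation}\label{Q}
Q=T_a+T_b+\int\big[\,|\chi|^2+\rp\chi^2+\Delta|\beta+\tau\chi|^2\big],
\end{equation}
where $\chi$ and $\beta$ are the fluctuations of $a$ and $b$. A Bogoliubov transformation shows that a mode of momentum $q\ne0$ has ground state energy $-\Omega(q)$. Since $Q$ increases with $q^2$, the function $\Omega$ decreases with $|q|$. Dropping the terms that contain $\beta$ gives
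\[
0\le2\Omega(q)\le q^2/2+1-\sqrt{(q^2/2+1)^2-1}.
\]
The right side is integrable. It equals $2\Omega$ at $u=0$. It is also the limit of $2\Omega$ as $\Delta\to\infty$, because the mixing angle $\arctan\tau$ then tends to zero. This gives the value $2/3\pi$ quoted after Eq.~(\ref{twoterm}). We write $p_1=\int\Omega\,dq/2\pi$.

\subsection{Lower bound on the pressure}

Put $a=\bar c^{-1/2}+\chi$ and $b=-\sigma/\bar c+\beta$. Take the Gaussian ground state of $Q$ for $|q|>q_0$, and the vacuum for the other modes. Odd terms have zero expectation, so the energy density of $H-N$ is
\[
-\frac1{2\bar c}-\int_{|q|>q_0}\frac{dq}{2\pi}\,\Omega+\frac c2\big(2\langle\chi^\dagger\chi\rangle^2+|\langle\chi^2\rangle|^2\big).
\]
Let $n_q$ and $m_q$ be the normal and anomalous averages of $\chi$. The energy of each mode is nonpositive, so $(q^2/2+1)n_q\le|m_q|\le\sqrt{n_q(n_q+1)}$. Therefore $n_q\le[(q^2/2+1)^2-1]^{-1}$, and the last term is at most $C(q_0)c$. Letting $c\to0$ and then $q_0\to0$ gives $p\ge1/2\bar c+p_1-o(1)$.

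\subsection{An a priori estimate}

Dividing the line into boxes of length $\ell$ with Neumann conditions can only lower the energy. It is therefore enough to treat one box. Its modes $u_n$ are real and have momenta $q_n=\pi n/\ell$. We first show that, for $\frac12\le\mu\le2$ and $\bar c\le\frac1{10}$,
\begin{equation}\label{lemma}
\frac12T_a+\frac{\bar c}2\int|a^2|^2-\mu N_a\ge-\frac{\ell\mu^2}{2\bar c}-C\ell .
\end{equation}

An operator is bounded below by the infimum of its upper (anti-Wick) symbol in any finite set of modes \cite{LSY}. We apply this to the modes with $q_n\le6$. They become a classical field $\varphi=|\varphi|e^{i\theta}$, and $a=\varphi+\chi$. The upper symbol is obtained by replacing $|a^2|^2$ with $|a^2|^2-4\Gamma|a|^2+2\Gamma^2$, where $\Gamma=\sum_{q_n\le6}u_n^2\le5$. The quadratic terms change by $O(\ell)$. Up to $O(\ell)$, we may therefore replace $\mu$ by $\mu'=\mu+10\bar c\le3$.

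At each point we now use
\[
\frac{\bar c}2|a^2|^2\ge\mu'\,\rp(e^{-2i\theta}a^2)-\frac{\mu'^2}{2\bar c},\qquad\rp(e^{-2i\theta}a^2)-|a|^2=\rp(e^{-2i\theta}\chi^2)-|\chi|^2 .
\]
The amplitude $|\varphi|$ has dropped out.

Write $\int e^{-2i\theta}\chi^2=\sum_{q_n>6}B_na_n$, where $B_n=\int e^{-2i\theta}u_n\chi$. Then $[B_n,B_n^\dagger]\le1$ and $\sum_nB_n^\dagger B_n\le N_\chi$. Here $N_\chi$ and $T_\chi$ are the number and kinetic energy of the high modes, so $N_\chi\le T_\chi/18$. The Schwarz inequality gives
\[
\pm\rp\!\int e^{-2i\theta}\chi^2\le\sum_{q_n>6}\Big[\frac{q_n^2}{24}a_n^\dagger a_n+\frac6{q_n^2}B_nB_n^\dagger\Big]\le\frac{T_\chi}{12}+\frac{N_\chi}6+C\ell .
\]
The operator terms lost are thus at most $3(\frac1{12}+\frac7{108})T_\chi<\frac12T_\chi$. Since $\mu'^2/2\bar c=\mu^2/2\bar c+O(1)$, this proves Eq.~(\ref{lemma}).

\subsection{Upper bound on the pressure}

We return to $H-N$ in the box and take the upper symbol in the constant atomic mode only. Thus $a=\alpha+\chi$, where $\chi$ now contains all the modes with $n\ge1$. We denote their number operator by $N_+$. By gauge symmetry we may take $\alpha\ge0$. Apart from a positive constant, the symbol is Eq.~(\ref{square}) with $hN_a$ replaced by $\mu N_a$, where $\mu=1+2c/\ell$. Call this operator $H_\alpha$, and put
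\[
E_1=-\frac{\ell\mu^2}{2\bar c}\ge-\frac\ell{2\bar c}-C,\qquad b=-\sigma\alpha^2+\beta .
\]
Using $\int\chi=0$, we find
\begin{align}\label{exact}
H_\alpha-E_1={}&\frac{\ell(\bar c\alpha^2-\mu)^2}{2\bar c}+T_a+T_b-\mu N_++\bar c\alpha^2\,\rp\!\int\chi^2\nonumber\\
&+\frac{\bar c}2\int|2\alpha\chi+\chi^2|^2+\Delta\int|\beta+2\sigma\alpha\chi+\sigma\chi^2|^2 .
\end{align}
We will use the elementary bounds
\begin{equation}\label{elem}
N_+\le C_\ell T_a,\qquad\pm\rp\!\int\chi^2\le\tfrac12T_a+N_++C_\ell,\qquad\int|\chi^2|^2\le2\ell N_+T_a .
\end{equation}
The second follows mode by mode. The third follows from $\max|f|^2\le\ell\int|f'|^2$ for functions of zero mean.

Equation~(\ref{lemma}) remains true with $a=\alpha+\chi$, as one sees by taking its expectation in a coherent state of the constant mode. It gives
\begin{equation}\label{coercive}
H_\alpha-E_1\ge\frac12T_a+\Delta\int|\beta+2\sigma\alpha\chi+\sigma\chi^2|^2-C\ell .
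\end{equation}
We need only consider $\alpha$ and normalized states $\Psi$ with $\langle H_\alpha\rangle\le E_1$. For these, $\langle T_a\rangle\le C_\ell$.

Equation~(\ref{lemma}) with $\mu\pm\sqrt c$ in place of $\mu$ gives
\[
H_\alpha-E_1\ge\pm\sqrt c\,\big(\ell\alpha^2+N_+-\ell\mu/\bar c\big)-C\ell .
\]
Hence $|\bar c\alpha^2-1|\le C_\ell\sqrt c$. Equations~(\ref{exact})--(\ref{coercive}), together with $\Delta\sigma^2\le c/2$, then show that
\[
\langle W_1\rangle\le C_\ell,\qquad W_1=1+T_a+c\int|\chi^2|^2+\Delta\int|\beta|^2 .
\]

Next choose smooth functions $f_1$ and $f_2$ of $N_+/M$ with $f_1^2+f_2^2=1$. We take $f_1=1$ for $N_+\le M/2$ and $f_1=0$ for $N_+\ge M$. The terms in Eq.~(\ref{exact}) change $N_+$ by at most two. By the Schwarz inequality and Eq.~(\ref{elem}), those that change it are bounded by $C_\ell W_1$, and $W_1$ commutes with $N_+$. Also
\[
1-\sum_if_i(n)f_i(n')=\frac12\sum_i[f_i(n)-f_i(n')]^2=O(M^{-2})\qquad\text{for }|n-n'|\le2 .
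\]
It follows that
\[
\langle\Psi,H_\alpha\Psi\rangle\ge\sum_{i=1,2}\langle f_i\Psi,H_\alpha f_i\Psi\rangle-C_\ell M^{-2}.
\]
Take $M=c^{-1/2}$. On $f_2\Psi$ we have $T_a\ge M/C_\ell$, so Eq.~(\ref{coercive}) gives $H_\alpha\ge E_1$ for small $c$.

On $f_1\Psi$ we apply $|X+Y|^2\ge(1-t)|X|^2-|Y|^2/t$, with $t=c^{1/4}$, to the last two terms of Eq.~(\ref{exact}). We take $X=2\alpha\chi$ in the first and $X=\beta+\tau\chi$ in the second. We have $\int|\chi^2|^2\le2\ell MT_a$ and $\Delta(2\sigma\alpha-\tau)^2\le C_\ell c$. Hence, on $f_1\Psi$,
\[
H_\alpha-E_1\ge Q-C_\ell c^{1/4}W_2,\qquad W_2=1+T_a+\Delta\int|\beta+\tau\chi|^2 .
\]
By Eq.~(\ref{elem}), $W_2\le2Q+C_\ell$. Since $\Omega$ is decreasing, $Q\ge-\sum_{n\ge1}\Omega(q_n)\ge-\ell p_1$.

Altogether, $H_\alpha\ge E_1-\ell p_1-C_\ell c^{1/4}$ for every $\alpha$. Therefore
\[
p\le\frac1{2\bar c}+p_1+\frac C\ell+C_\ell c^{1/4}.
\]
Letting $c\to0$ and then $\ell\to\infty$ completes the proof of Eq.~(\ref{twoterm}).

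\end{document}
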